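# Testing odd-cycle-freeness by deleting two sample points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Grigorescu, Raghavendra and Shapira proved that odd-cycle-freeness of Boolean functions can be tested with $\tilde O(1/\varepsilon^2)$ queries. Their proof is a reduction to the Alon–Krivelevich theorem on testing bipartiteness. We give a one-page proof from first principles, for the same test and with no logarithmic factors. It uses one Fourier identity and the fact that a forest has fewer edges than vertices.

Separate short arguments strengthen their other two theorems and show that the query complexity of the problem is $\Theta(\varepsilon^{-1}\log(1/\varepsilon))$.

## 1. Introduction

Let $V=\mathbb F_2^n$. An *odd cycle* is a list of an odd number of vectors, not necessarily distinct, with sum $0$. A function $f:V\to\{0,1\}$ is *odd-cycle-free* (OCF) if its support contains no odd cycle. Let $D(f)$ be the least fraction of values of $f$ that must be changed to make it OCF. For $0<\varepsilon<1$, call $f$ *$\varepsilon$-far* if $D(f)\ge\varepsilon$.

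A *tester* queries $f$, accepts OCF functions with probability at least $2/3$, and rejects $\varepsilon$-far functions with probability at least $2/3$. It is *one-sided* if it always accepts OCF functions.

### Previous results

Testability was first proved, with a tower-type bound, in [BGS]. Bhattacharyya, Grigorescu, Raghavendra and Shapira [BGRS] introduced the following test.

> **Edge-sampling test.** Choose $x_1,\dots,x_k\in V$ independently and uniformly. Query $f(x_i+x_j)$ for all $i<j$. Reject if and only if the queried points with value $1$ contain an odd cycle.

Their main theorem says that $k=\tilde O(1/\varepsilon)$ suffices, which gives a one-sided tester with $\tilde O(1/\varepsilon^2)$ queries. They show that the Cayley graph of an $\varepsilon$-far function is far from bipartite. They then cite the theorem of Alon and Krivelevich [AK] that $\tilde O(1/\varepsilon)$ random vertices suffice to test bipartiteness.

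The cited theorem carries most of the difficulty. The textbook argument of Goldreich, Goldwasser and Ron [GGR] cannot replace it, because that argument needs $\tilde O(1/\varepsilon^2)$ vertices. The known near-linear bounds use a tree of partial colourings [AK], a more general theorem on satisfiability [S], or the container method [BS]. Kushnir and Shapira refined the container analysis to $O(\varepsilon^{-1}\log(1/\varepsilon))$ vertices (see the account in [X]). Xu [X] recently obtained the optimal $O(1/\varepsilon)$, using a palette process, a reconstruction lemma and an encoding argument. These papers also treat more than two colours, which we do not.

Two further theorems are proved in [BGRS]. The *subspace test*, which looks for an odd cycle of $f$ in the span of $d$ random vectors, works with $2^d=O(\varepsilon^{-20})$ queries. Also, $D(f)$ and the least Fourier coefficient of $f$ can be estimated to within $\pm\varepsilon$ with $\mathrm{poly}(1/\varepsilon)$ queries. The authors ask whether $\tilde O(1/\varepsilon^2)$ is optimal for testing.

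### What is new

Our main contribution is a short, self-contained proof of the main theorem of [BGRS], in the following form.

**Theorem 1.** *The edge-sampling test always accepts an OCF function. It accepts an $\varepsilon$-far function with probability at most $e^{1-\varepsilon k/4}$. In particular, for $k=\lceil 9/\varepsilon\rceil$ it is a one-sided tester with $O(1/\varepsilon^2)$ queries.*

The bound $k=O(1/\varepsilon)$ also follows by combining [BGRS] with [X], so the novelty here is the proof, which is all in Section 2. It needs no enumeration of colourings, degree thresholds, containers or concentration inequalities. It also reproves the optimal vertex bound for testing bipartiteness of arbitrary dense graphs.

Sections 3 and 4 are not needed for Theorem 1. They strengthen the other two theorems of [BGRS] and answer the question above. To my knowledge, these bounds are new.

**Theorem 2.**

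*(a) The subspace test is a one-sided tester for some $d$ with $2^d=O(1/\varepsilon^2)$.*

*(b) There is a nonadaptive one-sided tester with $O(\varepsilon^{-1}\log(2/\varepsilon))$ queries.*

*(c) With $O(\varepsilon^{-2}\log(2/\varepsilon))$ queries one can estimate both $D(f)$ and $\min_\alpha\hat f(\alpha)$ to within $\pm\varepsilon$, with probability at least $2/3$.*

**Theorem 3.** *Let $\varepsilon<1/32$ and let $n$ be sufficiently large in terms of $\varepsilon$. Every tester, even an adaptive two-sided one, makes at least $\frac1{8\varepsilon}\ln\frac1{32\varepsilon}$ queries.*

**Notation.** Put $\chi_\alpha(x)=(-1)^{\alpha\cdot x}$, $\hat g(\alpha)=\mathbb E_x\, g(x)\chi_\alpha(x)$ and $(g*h)(z)=\mathbb E_x\, g(x)h(x+z)$. We use the expansion $g=\sum_\alpha\hat g(\alpha)\chi_\alpha$, Parseval's identity $\sum_\alpha\hat g(\alpha)^2=\mathbb E g^2$, and $\widehat{g*h}=\hat g\,\hat h$.

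## 2. Proof of Theorem 1

The test rejects only when it finds an odd cycle, so it always accepts an OCF function. Let $f$ be $\varepsilon$-far.

Let $G$ be the graph on $[k]=\{1,\dots,k\}$ in which distinct $i,j$ are adjacent when $f(x_i+x_j)=1$. The vectors $x_i+x_j$ along any cycle of $G$ sum to $0$, so the test rejects unless $G$ is bipartite. Let $P_k$ be the probability that $G$ is bipartite, with $P_0=1$. We show that $P_k\le e^{1-\varepsilon k/4}$.

**Step 1: every colouring of $V$ has many conflicts.** A *conflict* of a colouring $c:V\to\{\pm1\}$ is a pair $(y,z)$ with $f(y+z)=1$ and $c(y)=c(z)$. For every $\alpha$,
$$
\frac{\hat f(0)+\hat f(\alpha)}2=\Pr_x[f(x)=1,\ \alpha\cdot x=0]\ge\varepsilon .
$$
Indeed, after these points $x$ are removed, the support lies in $\{x:\alpha\cdot x=1\}$, which contains no odd cycle. Now expand $f(y+z)=\sum_\alpha\hat f(\alpha)\chi_\alpha(y)\chi_\alpha(z)$ and use $\sum_\alpha\hat c(\alpha)^2=1$. For every colouring $c$, this gives
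$$
\Pr_{y,z}[(y,z)\text{ is a conflict}]
=\mathbb E_{y,z}\,f(y+z)\frac{1+c(y)c(z)}2
=\sum_\alpha\hat c(\alpha)^2\,\frac{\hat f(0)+\hat f(\alpha)}2\ \ge\ \varepsilon. \tag{1}
$$

**Step 2: colour $V$ without looking at two of the sample points.** In a graph whose vertices are integers, call the least vertex of each component its *root*. The *depth* of a vertex is its distance from the root of its component. Let $T$ be a breadth-first spanning forest of $G$ grown from the roots. Thus the path in $T$ from a vertex to its root is a shortest path in $G$.

For $i<j$, define a colouring $c_{ij}$ of $V$ as follows. Given $y\in V$, add to $G-i-j$ a new vertex $k+1$, adjacent to those $\ell$ with $f(y+x_\ell)=1$. Set
$$
c_{ij}(y)=(-1)^{\text{depth of the new vertex}}.
$$
The colouring $c_{ij}$ does not depend on $x_i$ or $x_j$.

**Claim.** *If $G$ is bipartite and $ij$ is not an edge of $T$, then $(x_i,x_j)$ is not a conflict of $c_{ij}$.*

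*Proof.* We may assume that $ij$ is an edge of $G$. Let $r$ be the root of its component. The path in $T$ from $i$ to $r$ is a shortest path, so it could visit the neighbour $j$ only by starting with the edge $ij$. Hence it avoids $j$. Likewise, the path from $j$ to $r$ avoids $i$. In particular, $r\notin\{i,j\}$.

The graph that defines $c_{ij}(x_i)$ is $G-j$ with $i$ renamed $k+1$. In it, $r$ is still the root for this vertex, and the shortest path to $r$ survives. So $c_{ij}(x_i)=(-1)^{\mathrm{depth}_G(i)}$, and similarly $c_{ij}(x_j)=(-1)^{\mathrm{depth}_G(j)}$. Adjacent vertices of a bipartite graph have depths of opposite parity. ∎

**Step 3: bound one probability in two ways.** Let $k\ge2$, and choose a pair $i<j$ uniformly, independently of the sample. The forest $T$ has at most $k-1$ edges, so it contains at most a $2/k$ fraction of the $\binom k2$ pairs. Therefore
$$
\begin{aligned}
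\Big(1-\frac2k\Big)P_k
&\le\Pr[\,G\text{ is bipartite and }ij\notin T\,]\\
&\le\Pr[\,G-i-j\text{ is bipartite and }(x_i,x_j)\text{ is not a conflict of }c_{ij}\,]\\
&\le(1-\varepsilon)P_{k-2}.
\end{aligned}
$$
The second inequality is the Claim. For the third, condition on $i,j$ and the other $k-2$ points. This fixes $G-i-j$ and $c_{ij}$, while $x_i,x_j$ remain independent and uniform, so (1) applies.

The bound $P_k\le e^{1-\varepsilon k/4}$ is trivial for $k\le4/\varepsilon$. For larger $k$ it follows by induction, because
$$
P_k\le\frac{1-\varepsilon}{1-\varepsilon/2}\,P_{k-2}\le\Big(1-\frac\varepsilon2\Big)P_{k-2}\le e^{-\varepsilon/2}P_{k-2}.
$$
Finally, $k\ge9/\varepsilon$ gives $P_k\le e^{-5/4}<1/3$. This proves Theorem 1. ∎

**Remark (arbitrary graphs).** Steps 2 and 3 use only (1) and the symmetry of adjacency. Suppose that at least $\varepsilon m^2$ edges must be deleted from an $m$-vertex graph to make it bipartite. Under every 2-colouring, a random ordered pair of vertices is then a monochromatic edge with probability at least $2\varepsilon$. So $k$ independent random vertices induce a bipartite subgraph with probability at most $e^{1-\varepsilon k/2}$.

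**Sources of the ideas.** Step 1 condenses the spectral reduction of [BGRS]. Colouring a whole graph from a sample goes back to [GGR]. Step 3 is in the spirit of leave-one-out arguments in learning theory [HLW] and of Chan's backwards analysis of random spanning forests [C]. The new ingredient is the Claim, which lets us use one colouring per pair and so avoid a union bound over colourings.

## 3. Random subspaces: proof of Theorem 2

Consider the linear system $\alpha\cdot x=1$ $(x\in A)$ in the unknown $\alpha$. It is inconsistent exactly when some of its equations sum to $0=1$, that is, when $A$ contains an odd cycle. Hence, as observed in [BGRS],
$$
D(f)=\min_\alpha\Pr_x[f(x)=1,\ \alpha\cdot x=0]=\frac{\hat f(0)+m(f)}2,
\qquad\text{where } m(f)=\min_\alpha\hat f(\alpha). \tag{2}
$$

Let $L:\mathbb F_2^d\to V$ be a uniformly random linear map. Its image is the span of $d$ independent uniform vectors. Put
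$$
N=2^d,\qquad F=f\circ L,\qquad \rho=\hat f(0)=\sum_\alpha\hat f(\alpha)^2 .
$$
The map $L$ sends odd cycles in the support of $F$ to odd cycles in the support of $f$.

The points $Lu$ with $u\ne0$ are uniform and pairwise independent. So for every $g:V\to[-1,1]$,
$$
\mathbb E_L\big(\mathbb E_u\,g(Lu)-\mathbb Eg\big)^2\le\frac{\mathbb Eg^2}N+\frac4{N^2}, \tag{3}
$$
where the last term accounts for $u=0$. Taking $g=f\chi_\alpha$ gives
$$
\mathbb E_L\big(\hat F(L^{\mathsf T}\alpha)-\hat f(\alpha)\big)^2\le\frac\rho N+\frac4{N^2}\le\frac5N. \tag{4}
$$

The next lemma says that restriction creates no new large Fourier coefficient. As in [GOSSW] and [BGRS], we group the coefficients of $f$ according to the value of $L^{\mathsf T}\alpha$.

**Lemma 4.** *Let $0<\eta\le t$. Except with probability at most*
$$
\frac4{t^2\eta^2}\Big(\frac{3\rho^2}N+\frac{25}{N^2}\Big),
$$
*every Fourier coefficient of $F$ of absolute value at least $t$ is within $\eta$ of some Fourier coefficient of $f$.*

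*Proof.* Let $w(\beta)=\sum_{\alpha:\,L^{\mathsf T}\alpha=\beta}\hat f(\alpha)^2$, and put
$$
X=\sum_\alpha\hat f(\alpha)^2\big(\hat F(L^{\mathsf T}\alpha)-\hat f(\alpha)\big)^2,
\qquad
Y=\sum_\beta\big(\hat F(\beta)^2-w(\beta)\big)^2 .
$$
Suppose that $\hat F(\beta)$ violates the conclusion. If $w(\beta)\ge t^2/2$, then $X\ge t^2\eta^2/2$. Otherwise $Y\ge t^4/4$. In both cases $X+Y\ge t^2\eta^2/4$. By Markov's inequality, it suffices to show that $\mathbb E(X+Y)\le3\rho^2/N+25/N^2$.

By (4), $\mathbb EX\le\rho^2/N+4/N^2$.

The numbers $w(\beta)$ are the Fourier coefficients of $(f*f)\circ L$. So Parseval's identity gives
$$
Y=\mathbb E_u\,\Delta(u)^2,\qquad\text{where }\Delta(u)=(F*F)(u)-(f*f)(Lu).
$$
Since $\Delta(0)=\hat F(0)-\rho$, the point $u=0$ contributes at most $5/N^2$ to $\mathbb EY$, by (4).

For $u\ne0$, choose a subspace $U$ complementary to $\{0,u\}$. The point $z=Lu$ is uniform and independent of $L|_U$. Put $g(x)=f(x)f(x+z)$. Then
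$$
(F*F)(u)=\mathbb E_{v\in U}\,g(Lv),\qquad \mathbb Eg=\mathbb Eg^2=(f*f)(z).
$$
Condition on $z$, apply (3) to $L|_U$, whose domain has size $N/2$, and average over $z$. This gives $\mathbb E_L\Delta(u)^2\le2\rho^2/N+16/N^2$. Hence $\mathbb EY\le2\rho^2/N+21/N^2$, as required. ∎

In the rest of this section, $C=2^{15}$.

**Proof of (a).** Take the least $d$ with $N\ge C/\varepsilon^2$. The test is clearly one-sided. Let $f$ be $\varepsilon$-far, so that $\rho\ge\varepsilon$. We prove the stronger statement
$$
\Pr_L[D(F)\ge\varepsilon/4]\ge5/6. \tag{5}
$$
Apply Lemma 4 with $t=\rho/4$ and $\eta=\varepsilon/4$, and apply (4) with $\alpha=0$. Except with probability at most
$$
1024\Big(\frac3C+\frac{25}{C^2}\Big)+\frac{80}C<\frac16,
$$
the conclusion of the lemma holds and $\hat F(0)\ge\rho-\varepsilon/4$.

Suppose that both hold and $D(F)<\varepsilon/4$. By (2),
$$
m(F)=2D(F)-\hat F(0)<-\rho+3\varepsilon/4\le-t.
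$$
The lemma then gives $m(f)<-\rho+\varepsilon$. So $D(f)<\varepsilon/2$, a contradiction. ∎

**Proof of (b).** We sample inside the random subspace, a device used for a different problem by Haviv and Regev [HR]. Choose $L$ as in (a). Query $F$ at $q=\lceil(4/\varepsilon)\ln(6N)\rceil$ independent uniform points, and reject if those with value $1$ contain an odd cycle. This test is nonadaptive and one-sided.

Suppose that $D(F)\ge\varepsilon/4$, and fix $\beta\in\mathbb F_2^d$. By (2), the probability that $\beta\cdot u=1$ for every sampled $u$ with $F(u)=1$ is at most $(1-\varepsilon/4)^q\le1/(6N)$. So with probability at least $5/6$ no $\beta$ satisfies all these equations, and the test rejects. Together with (5), this proves (b). ∎

**Proof of (c).** Let $\eta=\varepsilon/3$. If $2^n\le1/\eta$, query all of $f$. Otherwise $m(f)\le f(0)/2^n\le\eta$, because the Fourier coefficients sum to $f(0)$.

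Take the least $d$ with $N\ge C/\eta^4$. By Lemma 4 and (4), with probability at least $5/6$ both of the following hold:

- the conclusion of Lemma 4 with $t=\eta$;
- $|\hat F(L^{\mathsf T}\alpha)-\hat f(\alpha)|\le\eta$ for $\alpha=0$ and for one fixed minimiser $\alpha$ of $\hat f$.

Then $m(F)\le m(f)+\eta$. Conversely, if $m(F)\le-\eta$, the lemma gives $m(F)\ge m(f)-\eta$. Otherwise $m(F)>-\eta\ge m(f)-2\eta$. Thus $|m(F)-m(f)|\le2\eta$.

By Hoeffding's inequality and a union bound, $O(\eta^{-2}\log N)$ uniform samples of $F$ estimate all $N$ of its Fourier coefficients to within $\eta$, with probability at least $5/6$. This determines $m(f)$ and $\rho$ to within $3\eta=\varepsilon$. By (2), it determines $D(f)$ to the same accuracy. ∎

## 4. The lower bound: proof of Theorem 3

We use the standard second-moment method for a likelihood ratio. Let $p=4\varepsilon$ and $\sigma=p/(1-p)\le8\varepsilon$. Define two distributions on functions.

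- Under $\mathcal N$, the values $f(x)$ are independent and equal $1$ with probability $p$.
- Under $\mathcal Y$, first choose $\alpha\in V$ uniformly. Then choose the values independently, with $f(x)=1$ with probability $p(1-\chi_\alpha(x))$.

A function drawn from $\mathcal Y$ is supported in $\{x:\alpha\cdot x=1\}$, so it is OCF. Under $\mathcal N$, each set $\{x:\alpha\cdot x=0\}$ contains at least $2\varepsilon2^n$ support points in expectation. By the Chernoff bound and (2), $f$ is then $\varepsilon$-far except with probability at most $2^n\exp(-\varepsilon2^n/4)$.

For large $n$, the acceptance probabilities of a $q$-query tester under $\mathcal Y$ and $\mathcal N$ therefore differ by at least $1/4$. Fix its random choices so that this remains true. We may assume that $q\le 2^n$ and that it queries exactly $q$ distinct points $x_1,\dots,x_q$, each determined by the earlier answers. Below, all expectations over $f$ are under $\mathcal N$.

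Put $\phi_s=(f(x_s)-p)/(1-p)$. Given the earlier answers, $\phi_s$ has mean $0$ and variance $\sigma$. Define
$$
\Lambda_s(\alpha)=\prod_{r\le s}\big(1-\chi_\alpha(x_r)\phi_r\big),
\qquad
M_s(x)=\mathbb E_\alpha\,\Lambda_s(\alpha)\chi_\alpha(x).
$$
The $r$-th factor is the probability of the $r$-th answer under $\mathcal Y$ given $\alpha$, divided by its probability under $\mathcal N$. So $M_q(0)$ is the likelihood ratio of the whole sequence of answers. The gap in acceptance probabilities gives $\frac12\mathbb E|M_q(0)-1|\ge\frac14$.

For each $x$, the sequence $M_s(x)$ is a martingale. Moreover, $M_0(0)=1$ and
$$
M_s(0)-M_{s-1}(0)=-\phi_sM_{s-1}(x_s).
$$
The first $s-1$ answers determine $x_s$, so $M_{s-1}(x_s)$ is the conditional expectation of $M_q(x_s)$ given those answers. Orthogonality of martingale increments, Jensen's inequality and distinctness of the queries now give
$$
\frac14\le\mathbb E\big(M_q(0)-1\big)^2
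=\sigma\sum_{s=1}^q\mathbb E\,M_{s-1}(x_s)^2
\le\sigma\,\mathbb E\sum_{s=1}^qM_q(x_s)^2
\le\sigma\,\mathbb E\sum_{x\in V}M_q(x)^2 .
$$
By Parseval's identity, the right side equals $\sigma\,\mathbb E\,\mathbb E_\alpha\Lambda_q(\alpha)^2=\sigma(1+\sigma)^q\le\sigma e^{\sigma q}$. Hence
$$
q\ge\frac1\sigma\ln\frac1{4\sigma}\ge\frac1{8\varepsilon}\ln\frac1{32\varepsilon}. \qquad ∎
$$
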